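\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\pfof#1{{\medskip\noindent {\bf Proof of #1. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\ce{\mathcal{E}}
\def\cf{\mathcal{F}}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\dist{\operatorname{dist}}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Global heat kernel estimates for symmetric Markov processes with light-tailed jumps: a characterization of the open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

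\begin{abstract}
Let $Y$ be a symmetric pure jump process on $\R^d$ whose jumping kernel is measurable and comparable to
$$|x-y|^{-d-\alpha}\psi(|x-y|)^{-1},$$
where $\alpha\in(0,2)$ and $\psi(r)$ grows like $e^{cr^\beta}$, $\beta\in(0,\infty]$. We determine all open sets $D$ in which the Dirichlet heat kernel of $Y$ factorizes, for all $t>0$, into two survival probabilities and the free heat kernel. They are the sets which are uniform in a capacitary sense. The upper bound alone holds exactly in the capacitary analogues of John domains. Nothing is assumed about $D$ in advance, and both characterizations also hold for uniformly elliptic diffusions. As consequences we obtain the stability of the estimates under bounded changes of the coefficients, the uniqueness of the positive invariant function, and Green function estimates. For L\'evy processes in Lipschitz cones and epigraphs we identify the large time survival probability.
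\end{abstract}

\section{Introduction}

This paper answers the following question for a large class of symmetric Markov processes: in which open sets $D$ does the transition density of the killed process satisfy
\begin{equation}\label{e:fact}
p_D(t,x,y)\approx \P_x(\tau_D>t)\,\P_y(\tau_D>t)\,p(t,x,y)\qquad\text{for all }t>0\,?
\end{equation}
Here $p$ is the free transition density and $\tau_D$ is the exit time. The sign $\approx$ allows multiplicative constants in front and in the distance $|x-y|$.

For diffusions, Varopoulos \cite{V} proved \eqref{e:fact} above Lipschitz graphs. Gyrya and Saloff-Coste \cite{GS} proved it in unbounded uniform domains, and also proved a version with the inner distance in inner uniform domains. For jump processes the subject began with \cite{CKS1}. When the jumping kernel is stable-like, \eqref{e:fact} is known in fat open sets \cite{BGR,CKSV,CS}, because at every scale a single jump takes the process away from the boundary. For further results on bounded time intervals see \cite{CKS4,GKK,KK,SW}. Wang \cite{W} showed that, for $\Delta+\Delta^{\alpha/2}$, the factorization fails in narrow cones.

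Light-tailed processes, such as relativistic, tempered and finite range stable processes, behave differently. They move by jumps at small scales and like diffusions at large scales, so their large time behavior depends on the global geometry of $D$. The problem of global estimates in unbounded sets is raised in \cite{CKi,K}. As far as we know, it has been solved only for smooth sets of two special shapes: half-space-like sets for L\'evy processes \cite{CKS2,CKi}, and exterior sets \cite{CKS3,K}. Our starting point is the theorem of K.-Y. Kim \cite{K}. For light tails it gives \eqref{e:fact} in connected exterior $C^{1,\zeta}$ sets, $\zeta>\alpha/2$, when $d\ge3$ and the coefficient is H\"older continuous at the diagonal.

Let $d\ge1$. We use the convention that $r^\infty=0$ for $r\le1$ and $r^\infty=\infty$ for $r>1$. Throughout, $Y$ is the Hunt process of one of the following regular Dirichlet forms $(\ce,\cf)$ on $L^2(\R^d)$, with core $C_c^\infty(\R^d)$.
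\begin{description}
\item{\rm (J)} Let $\alpha\in(0,2)$ and $\beta\in(0,\infty]$. Let $\psi$ be non-decreasing, with $\psi=1$ on $[0,1]$ and $L_1e^{\gamma_1r^\beta}\le\psi(r)\le L_2e^{\gamma_2r^\beta}$ for $r>1$, where $L_i,\gamma_i>0$. Let $\kappa$ be symmetric, measurable and bounded between two positive constants. Put $j(r):=r^{-d-\alpha}/\psi(r)$, $J(x,y):=\kappa(x,y)j(|x-y|)$ and
$$\ce(u,u):=\frac12\iint(u(x)-u(y))^2J(x,y)\,dx\,dy.$$
The range of the jumps is $R_*:=\infty$ if $\beta<\infty$, and $R_*:=1$ if $\beta=\infty$.
\item{\rm (D)} Let $\ce(u,u):=\int \mathbf a\nabla u\cdot\nabla u\,dx$, where the matrix $\mathbf a(x)$ is symmetric, measurable, bounded and uniformly elliptic. In this case we put $\alpha=\beta:=2$, $j=J:=0$ and $R_*:=0$.
\end{description}

Let $\phi(r):=r^\alpha\vee r^2$ and $\rho_t:=\phi^{-1}(t)$. We call a time $t$ \emph{diffusive} if $t>1$ or if we are in case (D). Put $H_0(t,r):=t^{-d/2}$ for diffusive $t$, and $H_0(t,r):=t^{-d/\alpha}\wedge tr^{-d-\alpha}$ otherwise. Define $H:=H_0e^{-I}$, where $I(t,r):=r^2/t$ in case (D) and
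$$I(t,r):=\frac{r^2}t\wedge r^\beta\wedge r\Big(1+\log^+\frac rt\Big)^{(1-1/\beta)_+}\qquad\text{in case (J)}.$$
The process $Y$ is conservative and has a continuous transition density, and there is $C_0\ge1$ such that
\begin{equation}\label{e:free}
C_0^{-1}H(t,C_0|x-y|)\le p(t,x,y)\le C_0H(t,|x-y|/C_0),\qquad t>0,\ x,y\in\R^d.
\end{equation}
In case (D) this is Aronson's theorem \cite{Ar}. In case (J) it is \cite[Theorems 1.2 and 1.4]{CKK}, as corrected in \cite[(1.6) and (1.7)]{K}, written as one formula. For $\beta=\infty$ we have also used the bound $p(t,x,y)\le Ct|x-y|^{-d-\alpha}$ for $t\le1$. It follows from \cite{CK} on adding the long jumps by Meyer's construction.

Let $D\subset\R^d$ be an arbitrary non-empty open set and $\tau_D:=\inf\{t\ge0:Y_t\notin D\}$. The killed process $Y^D$ has the symmetric transition density
$$p_D(t,x,y):=p(t,x,y)-\E_x[p(t-\tau_D,Y_{\tau_D},y);\tau_D<t],\qquad x,y\in D,$$
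which we extend by zero. We write $P^D_t$ for its semigroup and $G_D$ for its Green function, and we put $\delta_D(x):=\dist(x,D^c)$ and
$$S(t,x):=\P_x(\tau_D>t).$$

Our conditions on $D$ are those which define John and uniform domains, with one main change. Balls inside $D$ are replaced by balls in which $D^c$ has small capacity. Let $\ce^0(u,u):=\int(|\xi|^\alpha\wedge|\xi|^2)|\hat u(\xi)|^2d\xi$. By Plancherel's theorem, $\ce^0$ is comparable to $\ce$. Define
$$\theta(x,r):=r^{-d}\inf\big\{\phi(r)\ce^0(u,u)+\|u\|_2^2:\ u\in C_c^\infty(\R^d),\ u\ge1\text{ on }\ol{B(x,r)}\setminus D\big\}.$$
This function is upper semicontinuous, and
\begin{equation}\label{e:mono}
\theta(y,s)\le(r/s)^d\,\theta(x,r)\qquad\text{if }B(y,s)\subset B(x,r).
\end{equation}
We call $B(x,r)$ \emph{$\eta$-clear} if $\theta(x,r)\le\eta$. For $B=B(x,r)$ and $B'=B(y,s)$ put $\ell(B,B'):=|x-y|+r+s$. An \emph{$(\eta,N)$-chain} is a sequence of at most $N$ $\eta$-clear balls in which any two consecutive balls $B,B'$ are linked in one of the following ways:
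\begin{description}
\item{\rm (i)} $1/2\le r/s\le2$ and $|x-y|\le(r\wedge s)/4$;
\item{\rm (ii)} $\ell(B,B')\le N(r\wedge s)$ and $\ell(B,B')\le N\wedge R_*$.
\end{description}
Links of type (ii) are jumps of bounded length. They do not occur in case (D).

\begin{defn}\label{d:main}\rm
(1) $D$ is \emph{capacitarily John} if for every $\eta>0$ there are $\eta'\in(0,\eta]$ and $N$ such that every $\eta'$-clear ball is joined by an $(\eta,N)$-chain to an $\eta'$-clear ball of at least twice its radius.

(2) $D$ is \emph{capacitarily uniform} if it is capacitarily John and for every $\eta>0$ there is $\eta'\in(0,\eta]$ with the following property. For every $K$ there is $N$ such that any two $\eta'$-clear balls $B,B'$ of radii $r,s$ with $\ell(B,B')\le K(r\wedge s)$ are joined by an $(\eta,N)$-chain.
\end{defn}

Here are our two main results.

\begin{thm}\label{T:up}
For a non-empty open set $D$ the following are equivalent.
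\begin{description}
\item{\rm (1)} $D$ is capacitarily John.
\item{\rm (2)} There is $C\ge1$ such that
\begin{equation}\label{e:dbl}
S(t,x)\le C\,S(2t,x)\qquad\text{for all }t>0,\ x\in D.
\end{equation}
\item{\rm (3)} There is $C\ge1$ such that $p_D(t,x,y)\le C\,S(t,x)S(t,y)H(t,|x-y|/C)$ for all $t>0$ and $x,y\in D$.
\end{description}
\end{thm}

\begin{thm}\label{T:main}
A non-empty open set $D$ is capacitarily uniform if and only if there is $C\ge1$ such that for all $t>0$ and $x,y\in D$,
\begin{equation}\label{e:main}
C^{-1}H(t,C|x-y|)\le\frac{p_D(t,x,y)}{S(t,x)S(t,y)}\le C\,H(t,|x-y|/C).
\end{equation}
\end{thm}

To our knowledge these characterizations are new for Brownian motion as well. The closest earlier result of this kind is due to Aikawa \cite{A1}. Assuming the capacity density condition, he characterized John and uniform domains through harmonic measure and the boundary Harnack principle.

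Definition \ref{d:main} involves the process only through $\alpha$ and $R_*$. This gives the next corollary. Note that the survival probability itself is not stable: already for constant matrices $\mathbf a$, its decay exponent in a cone depends on $\mathbf a$.

\begin{cor}
If \eqref{e:main}, or its upper bound, holds in $D$ for one of the above processes, then it holds in $D$ for all of them with the same $\alpha$ and $R_*$.
\end{cor}

As in \cite{GS} for diffusions, one function of the space variable determines $S$ at all times. For a function $h\ge0$ on $D$, extended by zero, put $h^*(x,r):=\sup_{B(x,r)}h$. We write $f\asymp g$ if $f/g$ is bounded between two positive constants.

\begin{thm}\label{T:h}
Let $D$ be capacitarily uniform. There is $h:D\to(0,\infty)$ with $P^D_th=h$ for all $t>0$, and every Borel function $D\to[0,\infty)$ with this property is a multiple of $h$. For $t>0$ and distinct $x,y\in D$,
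\begin{equation}\label{e:h}
S(t,x)\asymp\frac{h(x)}{h^*(x,\rho_t)},\qquad
G_D(x,y)\asymp\int_{|x-y|}^\infty\frac{h(x)h(y)}{h^*(x,r)h^*(y,r)}\,\frac{\phi(r)\,dr}{r^{d+1}}.
\end{equation}
Both sides of the second estimate may be infinite.
\end{thm}

For L\'evy processes, the large time behavior can be read off from Brownian motion. Recall that a domain is \emph{uniform} if there is $A$ such that any two of its points $x,y$ are joined by a curve of length at most $A|x-y|$ along which $A\delta_D(z)\ge|z-x|\wedge|z-y|$.

\begin{thm}\label{T:BM}
In case {\rm (J)}, suppose that $J(x,y)=J(0,y-x)$, and let $\Sigma:=\int zz^{T}J(0,z)\,dz$. Let $D\ne\R^d$ be an unbounded uniform domain such that $|B(z,r)\setminus D|\ge cr^d$ for some $c>0$ and all $z\in\partial D$, $r\ge1$. Let $S_0$ be the survival probability in $D$ of the Brownian motion with $\mathbf a=\Sigma$. Then
$$\frac{S(t,x)}{S(1,x)}\asymp\frac{S_0(t,x)}{S_0(1,x)},\qquad t\ge1,\ x\in D.$$
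\end{thm}

Theorem \ref{T:BM} applies above every Lipschitz graph. For example, let $Y$ be a relativistic stable process, and let $D$ be a circular cone whose classical positive harmonic function has degree $\nu$. Then \eqref{e:main} holds, and
$$S(t,x)\asymp\Big(1\wedge\frac{\delta_D(x)}{\sqrt t}\Big)\Big(1\wedge\frac{|x|}{\sqrt t}\Big)^{\nu-1}\qquad\text{for }t\ge1,\ \delta_D(x)\ge1.$$

\begin{remark}\label{r:ex}\rm
(1) Every unbounded uniform domain is capacitarily uniform. Indeed, in such a domain each ball $B(z,r)$ with $z\in D$ contains a ball of radius $cr$ whose closure is in $D$. Two such balls, of comparable radii and at a comparable distance, are joined by a bounded chain of balls with $\theta=0$. If $\eta'$ is small and $B(x,r)$ is $\eta'$-clear, then $B(x,r/2)$ meets $D$, so $B(x,r)$ contains a ball of this kind. We reach it from $B(x,r)$ by moving the center and the radius linearly in small steps. By \eqref{e:mono} the intermediate balls are $C\eta'$-clear.

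(2) Exterior Lipschitz open sets with $d\ge2$ are covered by (1) when they are connected. If $\beta<\infty$, links of type (ii) also allow bounded components. For $1<\beta<\infty$, the exponentially decaying lower bounds in \cite[Theorem 1.2(3.b), (4)]{K} are thus replaced by bounds that match the upper bound.

(3) The exterior of a parabola in $\R^2$ is a union of half-planes, and so it is capacitarily John. It is not capacitarily uniform, by Lemma \ref{L:qc} below. Thus only the upper bound in \eqref{e:main} holds there.
\end{remark}

The proofs use neither barriers nor a boundary Harnack principle. Section 2 relates $\theta$ to the survival probability and gives a Hardy inequality valid in every open set. In Section 3 we move the killed process along chains.

In Section 4 we prove \eqref{e:dbl} and show that it is equivalent to the upper bound. The iteration in Proposition \ref{P:dbl} is modeled on the box argument of Bass and Burdzy \cite{BB}, its parabolic version \cite{A2}, and Lawler's separation lemma \cite{L}. The idea that regularity in time yields off-diagonal decay goes back to Grigor'yan \cite{G}, and the final decomposition is the one used in \cite{BGR,CKi}.

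Section 5 contains the lower bound; the number of steps in the chaining is chosen as in \cite{CKK,K}. In Section 6 we recover chains from surviving paths, which proves necessity. Theorem \ref{T:h} is proved in Section 7 and Theorem \ref{T:BM} in Section 8. There we use the Brownian harmonic function as an approximately invariant function, as is done for random walks in \cite{V,DW}.

The constants $C_0,C_1,C_2,\eps_0,\eta_0,a_0$ keep their values once they are chosen. The letters $c,C$ denote positive constants which may change from line to line. They may depend on the process, on $D$ and on auxiliary parameters that have been fixed, but never on the times, points and balls under consideration.

\section{Preliminaries}

We use without comment that $\lambda^\alpha\le\phi(\lambda r)/\phi(r)\le\lambda^2$ for $\lambda\ge1$. Let $M_t:=\sup_{s\le t}|Y_s-Y_0|$.

\begin{lemma}\label{L:H}
\begin{description}
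\item{\rm (1)} $H(t,\cdot)$ is non-increasing. For each $K$, $H(t,r)\asymp\rho_t^{-d}$ when $r\le K\rho_t$.
\item{\rm (2)} Let $l_t:=\sqrt t$ for diffusive $t$ and $l_t:=1$ otherwise. For each $m\ge0$,
$$H(t,r)\le CH_0(t,r)(1+r/l_t)^{-m}.$$
In particular $\int H(t,|z|)\,dz\le C$.
\item{\rm (3)} For each $\gamma\ge0$, $\ \sup_{s\le t}H(s,r)+t(1\vee t)^\gamma j(r)\le CH(t,r/C)$ when $r\ge\rho_t$.
\item{\rm (4)} $\P_x(M_t\ge R)\le Ct/\phi(R)$. For each $m\ge2$, this probability is also at most $Ct^{m/2}R^{-m}$ for diffusive $t$, and at most $CtR^{-m}$ otherwise.
\end{description}
\end{lemma}

\pf The function $I$ is non-increasing in $t$, and
\begin{equation}\label{e:I}
I(t,\lambda r)\ge\lambda^{\beta\wedge1}I(t,r),\qquad\lambda\ge1.
\end{equation}
Part (1) follows from this, $I\le r^2/t$ and $\rho_t\le\sqrt t$. Part (2) holds because $I(t,r)\ge(r/l_t)^{\beta\wedge1}$ for $r>l_t$.

The same inequality gives $H_0(s,r)e^{-I(s,r)/2}\le Cr^{-d}$ for all $s$. So for diffusive $t$, $s\le t$ and $r\ge\sqrt t$ we have $H(s,r)\le Ct^{-d/2}e^{-I(t,r)/2}$, and \eqref{e:I} applies. For the other $t$, $H(s,r)\le sr^{-d-\alpha}e^{-I(t,r)}\le H(t,r)$. For the second term in (3), use $j(r)\le Cr^{-d-\alpha}e^{-\gamma_1r^\beta}$ and $I\le r^\beta$. If $t>1$, then $t\le r^2$, and powers of $r$ are absorbed by $e^{-\gamma_1r^\beta/2}$.

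By the strong Markov property at the exit time of $B(x,2R/3)$,
$$\P_x(M_t\ge R)\le2\sup_{s\le t,\,z}\P_z(|Y_s-z|\ge R/3).$$
Now (4) follows from \eqref{e:free} and (2). \qed

For open $U\subset D$, $x\in U$ and $y\in D$, the strong Markov property gives
\begin{equation}\label{e:hunt}
p_D(t,x,y)\ge\E_x[p_D(t-\tau_U,Y_{\tau_U},y);\tau_U<t],\quad\text{with equality if }y\notin\ol U.
\end{equation}
We also use the L\'evy system formula (see \cite[(1.3)]{K}). For a stopping time $\sigma$ and $f\ge0$ vanishing on the diagonal, it reads
\begin{equation}\label{e:levy}
\E_x\sum_{s\le\sigma}f(s,Y_{s-},Y_s)=\E_x\int_0^\sigma\!\!\int f(s,Y_s,w)J(Y_s,w)\,dw\,ds.
\end{equation}
Let $z\in D$, $U=D\cap B(z,b)$ and $W\subset D\setminus\ol{B(z,b)}$, and suppose that $|v-w|\le\ell$ for all $v\in U$, $w\in W$. Then \eqref{e:levy}, the bound $\E_z[u\wedge\tau_U]\ge u\P_z(\tau_U>u)$ and Lemma \ref{L:H}(4) yield
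\begin{equation}\label{e:jump}
\P_z(\tau_U\le u,\ Y_{\tau_U}\in W)\ge c\,u\big(S(u,z)-Cu/\phi(b)\big)\,|W|\,j(\ell),\qquad u>0.
\end{equation}

For $\eps\in(0,1/2]$ put
$$D(\eps,t):=\{z\in D:S(t,z)\ge1-\eps\}.$$
These sets increase to $D$ as $t\downarrow0$. They take the place of the usual interior sets $\{\delta_D\ge\rho_t\}$.

\begin{lemma}\label{L:cap}
There is $C_1\ge1$ such that the following hold for all $\eps\in(0,1/2]$.
\begin{description}
\item{\rm (1)} If $x\in D(\eps,t)$ and $\phi(r)\le\eps t$, then $\theta(x,r)\le C_1\eps$.
\item{\rm (2)} If $C_1t\le\eps\phi(r)$, then $|B(x,r/2)\setminus D(\eps,t)|\le C_1\eps^{-1}\theta(x,r)r^d$.
\end{description}
\end{lemma}

\pf Let $F:=\ol{B(x,r)}\setminus D$, $T_F:=\inf\{s>0:Y_s\in F\}$, $\lambda:=1/\phi(r)$ and $e_F(z):=\E_ze^{-\lambda T_F}$. Let $g_\lambda$ be the $\lambda$-resolvent density of $Y$. By \cite[Sections 2.2 and 4.2]{FOT}, $e_F=1$ a.e.\ on $F$ and $e_F=\int g_\lambda(\cdot,w)\mu(dw)$ a.e., where the equilibrium measure $\mu$ is carried by $F$. Its mass is the $\lambda$-capacity of $F$, which is comparable to $\lambda\theta(x,r)r^d$. The representation of $e_F$ holds everywhere, since both sides are $\lambda$-excessive and $Y$ has a transition density.

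We have $\int g_\lambda(z,w)\,dz=1/\lambda$. By \eqref{e:free}, $\lambda g_\lambda(z,w)\ge cr^{-d}$ for $|z-w|\le2r$. Hence
\begin{equation}\label{e:eF}
e_F(x)\ge c\,\theta(x,r),\qquad\int e_F(z)\,dz\le C\theta(x,r)r^d.
\end{equation}
In the situation of (1), $\tau_D\le T_F$ gives $e_F(x)\le\eps+e^{-1/\eps}\le2\eps$. This proves (1).

In the situation of (2), with $C_1$ large, $\P_z(M_t\ge r/2)\le\eps/2$. So $1-S(t,z)\le\eps/2+3e_F(z)$ for a.e.\ $z\in B(x,r/2)$. Chebyshev's inequality and \eqref{e:eF} give (2). \qed

Let $\cf_D$ be the domain of the Dirichlet form of $Y^D$, which is the part of $\ce$ on $D$.

\begin{lemma}\label{L:hardy}
For every non-negative $u\in\cf_D$,
$$\int_0^\infty\!\!\int\theta(x,r)^2u(x)^2\,dx\,\frac{dr}{r\phi(r)}\le C\ce(u,u).$$
\end{lemma}

\pf We keep the notation of the previous proof. Let $R_\lambda,R^D_\lambda$ be the resolvents of $Y,Y^D$, and let $A_ru(x)$ be the mean of $u$ over $B(x,r)$. Then $\lambda R_\lambda u\ge cA_ru(x)$ on $F$. Since $\tau_D\le T_F$,
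$$\lambda R_\lambda u(x)-\lambda R_\lambda^Du(x)\ge\E_x\big[e^{-\lambda T_F}\lambda R_\lambda u(Y_{T_F})\big]\ge c\,\theta(x,r)A_ru(x).$$
The function $\theta$ is bounded by \eqref{e:eF}. Therefore
$$\|\theta(\cdot,r)u\|_2^2\le C\big(\|u-A_ru\|_2^2+\|u-\lambda R_\lambda u\|_2^2+\|u-\lambda R^D_\lambda u\|_2^2\big).$$
Integrate with respect to $dr/(r\phi(r))\asymp|d\lambda|$. Since $\int_0^\infty s^2(\lambda+s)^{-2}d\lambda=s$, the spectral theorem shows that the last two terms contribute at most $C\ce(u,u)$. By Plancherel's theorem, the first term contributes at most
$$C\int|\hat u(\xi)|^2\int_0^\infty(r^4|\xi|^4\wedge1)\frac{dr}{r\phi(r)}\,d\xi\le C\int\frac{|\hat u(\xi)|^2}{\phi(1/|\xi|)}\,d\xi=C\ce^0(u,u).$$
\qed

\section{Interior lower bound estimates}

In this section $D$ is arbitrary.

\begin{lemma}\label{L:good}
There is $\eps_0\in(0,1/4]$ such that $p_D(t,z,w)\ge c\rho_t^{-d}$ whenever $z,w\in D(\eps_0,t)$ and $|z-w|\le\rho_t$.
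\end{lemma}

\pf By the semigroup property, $(p-p_D)(t,z,w)$ equals
$$\int(p-p_D)(t/2,z,v)\,p(t/2,v,w)\,dv+\int p_D(t/2,z,v)\,(p-p_D)(t/2,v,w)\,dv.$$
This is at most $C\rho_t^{-d}(2-S(t,z)-S(t,w))\le2C\eps_0\rho_t^{-d}$, while $p(t,z,w)\ge c\rho_t^{-d}$. \qed

The \emph{core} of $B=B(x,r)$ is the set $B^\circ:=B(x,r/2)\cap D(\eps_0,\eps_0\phi(r)/C_1)$. By Lemma \ref{L:cap}(1),
\begin{equation}\label{e:own}
\text{if }\eps\le\eps_0\text{ and }z\in D(\eps,s),\text{ then }B(z,\rho_{\eps s})\text{ is }C_1\eps\text{-clear and }z\text{ is in its core.}
\end{equation}

\begin{prop}\label{P:chain}
There is $\eta_0>0$ with the following properties. Every $\eta_0$-clear ball $B$ of radius $r$ has $|B^\circ|\ge cr^d$. For every $N$ there is $L\ge1$ such that, if $B$ is joined to $B'$ by an $(\eta_0,N)$-chain, then
\begin{equation}\label{e:chain}
p_D(t,z,w)\ge r^{-d}e^{-Lt/\phi(r)}\qquad\text{for }z\in B^\circ,\ w\in (B')^\circ,\ t\ge L\phi(r).
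\end{equation}
\end{prop}

\pf Let $B=B(x,r)$, $t_0:=\eps_0\phi(r)/C_1$ and $a:=\rho_{t_0/2}/4$. Then $cr\le a\le r/4$. By Lemma \ref{L:cap}(2) we can choose $\eta_0$ so that every $\eta_0$-clear ball satisfies
\begin{equation}\label{e:full}
|B(x,r/2)\setminus B^\circ|\le\tfrac14|B(0,a/2)|\le\tfrac14|B(0,r/8)|.
\end{equation}
This proves the first assertion.

All radii in a chain are comparable, with constants depending on $N$, and a constant factor in \eqref{e:chain} can be absorbed by increasing $L$. By the semigroup property it is therefore enough to consider one ball and one link.

\emph{One ball.} Let $z,w\in B^\circ$ and $n:=\lceil t/t_0\rceil$. If $L$ is large, then $n\ge r/a$ and $t/n\in[t_0/2,t_0]$. Let $z_0,\dots,z_n$ be equally spaced points of the segment $[z,w]$. The set $B(z_i,a)\cap B(x,r/2)$ contains a ball of radius $a/2$. So $A_i:=B(z_i,a)\cap B^\circ$ has measure at least $cr^d$ by \eqref{e:full}. By Lemma \ref{L:good}, $p_D(t/n,\cdot,\cdot)\ge cr^{-d}$ on $A_i\times A_{i+1}$. Hence $p_D(t,z,w)\ge c^nr^{-d}$, which gives \eqref{e:chain}.

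\emph{A link of type} (i). Let $B'=B(y,s)$; by symmetry we may assume that $r\le s$. Then $B(x,r/4)\subset B(x,r/2)\cap B(y,s/2)$, and \eqref{e:full} gives $|B^\circ\cap(B')^\circ|\ge\frac12|B(0,r/4)|$. Integrate $p_D(t/2,z,\cdot)p_D(t/2,\cdot,w)$ over this intersection and use the case of one ball.

\emph{A link of type} (ii). Let $b:=(r\wedge s)/8$, $\ell:=\ell(B,B')$, $U:=D\cap B(z,b)$ and $W:=(B')^\circ\setminus\ol{B(z,b)}$. Then $|W|\ge cs^d$ by \eqref{e:full}. Also $j(\ell)\ge c\ell^{-d-\alpha}$, because $\ell\le N\wedge R_*$. Apply \eqref{e:jump} with $u$ a small multiple of $\phi(b)\ge b^\alpha$. We get $\P_z(\tau_U\le\phi(r),\,Y_{\tau_U}\in W)\ge c$. Now use \eqref{e:hunt} and the case of the single ball $B'$. \qed

\section{Upper bound estimates}

\begin{prop}\label{P:dbl}
If $D$ is capacitarily John, then \eqref{e:dbl} holds.
\end{prop}

\pf Let $\eta',N$ correspond to $\eta=\eta_0$ in Definition \ref{d:main}(1), and let $\eps:=\eps_0\wedge(\eta'/C_1)$. Let $z\in D(\eps,s)$. By \eqref{e:own}, $B_0:=B(z,\rho_{\eps s})$ is $\eta'$-clear and $z\in B_0^\circ$. There are $\eta'$-clear balls $B_1,B_2,\dots$ with radii $r_{k+1}\ge2r_k$, each joined to the preceding one by an $(\eta_0,N)$-chain. By Proposition \ref{P:chain}, $Y^D$ started in $B_k^\circ$ is in $B_{k+1}^\circ$ at time $L\phi(r_k)$ with probability at least $c$. Hence $S(2^{k\alpha}\eps s,z)\ge c^{k+1}$ for all $k\ge0$. So there is $\gamma>0$ such that
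\begin{equation}\label{e:poly}
S(T,z)\ge c(s/T)^\gamma\qquad\text{for }T\ge s,\ z\in D(\eps,s).
\end{equation}

Fix $t>0$. For $k\ge0$ put
$$s_k:=2^{-k}t,\quad D_k:=D(\eps,s_k),\quad n_k:=\lfloor2^{k/2}/4\rfloor,\quad t_k:=\sum_{i<k}n_is_i\le t,\quad m_k:=\sup_{z\in D_k}\frac{S(t_k,z)}{S(2t,z)},$$
with $\sup\emptyset=0$. By \eqref{e:poly}, $m_0\le C$.

Let $z\in D_{k+1}$. Let $\sigma$ be the first of the times $is_k$, $0\le i<n_k$, at which $Y^D$ is in $D_k$, and let $\sigma=\infty$ if there is none. From a point outside $D_k$ the process survives for time $s_k$ with probability less than $1-\eps$. So the Markov property gives $\P_z(\sigma=\infty,\ \tau_D>n_ks_k)\le(1-\eps)^{n_k}$. On $\{\sigma<\infty\}$ we have $t_{k+1}-\sigma\ge t_k$. Thus
\begin{align*}
S(t_{k+1},z)&\le(1-\eps)^{n_k}+\E_z[S(t_k,Y_\sigma);\sigma<\infty]\\
&\le(1-\eps)^{n_k}+m_k\E_z[S(2t,Y_\sigma);\sigma<\infty]\le(1-\eps)^{n_k}+m_kS(2t,z).
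\end{align*}
By \eqref{e:poly}, $m_{k+1}\le m_k+C2^{k\gamma}(1-\eps)^{n_k}$. The last terms are summable, so $\sup_km_k\le C$. Every $x\in D$ belongs to some $D_k$, and then $S(t,x)\le S(t_k,x)\le CS(2t,x)$. \qed

In the next three lemmas we assume only \eqref{e:dbl}. It implies that, for some $\gamma>0$,
\begin{equation}\label{e:gam}
S(s,x)\le C(t/s)^\gamma S(t,x),\qquad0<s\le t,\ x\in D.
\end{equation}

\begin{lemma}\label{L:fat}
Assume \eqref{e:dbl}.
\begin{description}
\item{\rm (1)} For every $\eps\in(0,1/2]$ there is $\lambda\in(0,1]$ with the following property. For every finite measure $\nu$ on $D$ and every $t>0$ there is $t'\in[t,2t]$ such that
$$\P_\nu\big(Y^D_{t'}\in D(\eps,\lambda t)\big)\ge c\,\P_\nu(\tau_D>t).$$
\item{\rm (2)} For every $\eta>0$ there is $c>0$ such that each ball $B(x,r)$ with $x\in D$ contains an $\eta$-clear ball of radius at least $cr$.
\end{description}
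\end{lemma}

\pf (1) Write $S(t):=\P_\nu(\tau_D>t)$ and let $\lambda=1/n$. One of the times $t'=t+i\lambda t$, $0\le i<n$, satisfies $S(t')-S(t'+\lambda t)\le\lambda S(t)$. The left side is at least $\eps\,\P_\nu(t'<\tau_D,\ Y_{t'}\notin D(\eps,\lambda t))$. So the probability in (1) is at least $S(2t)-(\lambda/\eps)S(t)$. Take $n$ large and use \eqref{e:dbl}.

(2) Let $\eps:=\frac12\wedge(\eta/C_1)$ and $z\in D(\eps,s)$. Apply (1) to the point mass at $z$ with $t=2s/\lambda$. By \eqref{e:gam}, at some time $t'\le4s/\lambda$ the process is in $D(\eps,2s)$ with probability at least $c$. By Lemma \ref{L:H}(4), $D(\eps,2s)$ therefore has a point within distance $C\rho_s$ of $z$.

Given $x\in D$ and $t>0$, choose $k$ with $x\in D(\eps,2^{-k}t)$ and repeat this step $k$ times. Since $\rho_{2^{-i}t}\le2^{-i/2}\rho_t$, we find $z\in D(\eps,t)$ with $|z-x|\le K\rho_t$, where $K\ge1$ does not depend on $x,t$. Take $t=\phi(r/(2K))$. By Lemma \ref{L:cap}(1), the ball $B(z,\rho_{\eps t})$ has the required properties. \qed

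For $x\in D$, let $E(x,r)$ be the core of a ball given by Lemma \ref{L:fat}(2) with $\eta=\eta_0$. By Proposition \ref{P:chain} and \eqref{e:gam},
\begin{equation}\label{e:E}
E(x,r)\subset D\cap B(x,r),\qquad|E(x,r)|\ge cr^d,\qquad S(\phi(r),\cdot)\ge c\ \text{ on }E(x,r).
\end{equation}

\begin{lemma}\label{L:int}
Assume \eqref{e:dbl} and case {\rm (J)}. There is $\delta\in(0,1)$ such that
\begin{equation}\label{e:del}
S(s,x)\le C(t\vee1)^\gamma\Big(\frac{t\wedge1}s\Big)^{1-\delta}S(t,x),\qquad0<s\le t\wedge1,\ x\in D.
\end{equation}
Consequently $\E_x[t\wedge\tau_D]\le Ct(t\vee1)^\gamma S(t,x)$ for all $t>0$.
\end{lemma}

\pf By \eqref{e:gam} we may assume that $t\le1$. Let $A:=\{z:S(t,z)\ge c\}$, with $c$ from \eqref{e:E}. Let $\sigma$ be the first time at which $Y$ makes a jump of length at least $a\rho_t$ that ends in $A$. If $a$ is small, then by \eqref{e:E} such jumps have rate at least $c\rho_t^{-\alpha}=c/t$ at every point of $D$.

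Put $q:=\P_x(\sigma\le t,\ \sigma<\tau_D)$. By \eqref{e:levy}, $q\ge ct^{-1}\E_x[t\wedge\sigma\wedge\tau_D]$. By the strong Markov property, $S(t,x)\ge cq$. Hence
$$V(t):=\int_0^tS(s,x)\,ds\le\E_x[t\wedge\sigma\wedge\tau_D]+tq\le\delta^{-1}tS(t,x)$$
for some $\delta\in(0,1)$. So $t^{-\delta}V(t)$ is non-decreasing on $(0,1]$, and
$$sS(s,x)\le V(s)\le(s/t)^\delta V(t)\le\delta^{-1}(s/t)^\delta tS(t,x).$$
\qed

The next lemma shows that the survival probability also controls the paths which travel far and are killed before time $t$.

\begin{lemma}\label{L:exit}
Assume \eqref{e:dbl}. For $x\in D$, $t>0$, $K\ge1$ and $\sigma:=\tau_{B(x,K\rho_t)}$,
$$\P_x(\sigma\le t,\ \sigma<\tau_D)\le CK^{-\alpha}S(t,x),$$
where $C$ does not depend on $K$.
\end{lemma}

\pf For $k\ge1$ let $t_k:=2^{-k}t$ and $R_k:=K\rho_t/(2k^2)$, so that $\sum R_k<K\rho_t$. Suppose that $\sigma\in(t_i,2t_i]$ and $\sigma<\tau_D$. Then there is $k\ge i$ with $\sup_{t_k\le s\le2t_k}|Y_s-Y_{t_k}|\ge R_k$, and for this $k$ we have $t_k<\tau_D$. So the probability is at most $S(t,x)\sum_kb_k$, where
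$$b_k:=\frac{S(t_k,x)}{S(t,x)}\sup_z\P_z(M_{t_k}\ge R_k).$$
Let $m:=2\gamma+2$. By Lemma \ref{L:H}(4), \eqref{e:gam} and \eqref{e:del}, $b_k$ is at most a constant times
$$\begin{cases}
2^{k\gamma}(2^{-k/2}k^2/K)^m=2^{-k}k^{2m}K^{-m}&\text{if $t_k$ is diffusive},\\
2^{k(1-\delta)}t_kR_k^{-\alpha}\le4\cdot2^{-k\delta}k^{2\alpha}K^{-\alpha}&\text{in case (J), if }t\le1,\\
t^\gamma t_k^{\delta}(k^2/(K\sqrt t))^m\le2^{-k\delta}k^{2m}K^{-m}&\text{in case (J), if }t_k\le1<t.
\end{cases}$$
Summing over $k$ proves the lemma. \qed

\pfof{Theorem \ref{T:up}, (1)$\Rightarrow$(2)$\Leftrightarrow$(3)}
The first implication is Proposition \ref{P:dbl}. Assume (2) and let $r:=|x-y|$. We first show that
\begin{equation}\label{e:one}
p_D(t,x,y)\le CS(t,x)H(t,r/C).
\end{equation}
If $r\le4C_0\rho_t$, this follows from $p_D(t,x,y)\le S(t/2,x)\sup_zp(t/2,z,y)$. Otherwise use \eqref{e:hunt} with $U:=D\cap B(x,r/4)$. Apply Lemma \ref{L:exit} on the event $\{Y_{\tau_U}\in D\setminus B(y,r/2)\}$, and \eqref{e:levy} on the event $\{Y_{\tau_U}\in B(y,r/2)\}$. Since $\int p(s,z,y)\,dz=1$, we get
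$$p_D(t,x,y)\le CS(t,x)\sup_{s\le t}H\big(s,r/(2C_0)\big)+C\,\E_x[t\wedge\tau_D]\,j(r/4).$$
Now \eqref{e:one} follows from Lemmas \ref{L:int} and \ref{L:H}(3).

By the semigroup property, symmetry, \eqref{e:one} and \eqref{e:dbl},
$$p_D(t,x,y)\le CS(t,x)S(t,y)\int H(t/2,|x-z|/C)H(t/2,|y-z|/C)\,dz.$$
One of $|x-z|$, $|y-z|$ is at least $r/2$. So Lemma \ref{L:H}(1)--(3) gives (3).

Conversely, assume (3). By Lemma \ref{L:H}(2), the integral of $p_D(t,x,\cdot)$ over $\{S(t,\cdot)\le a\}$ is at most $CaS(t,x)$. Take $a=1/(2C)$. Then $S(2t,x)=\int p_D(t,x,y)S(t,y)\,dy\ge aS(t,x)/2$. \qed

The remaining implication (2)$\Rightarrow$(1) is proved in Section 6.

\section{Lower bound estimates}

In this section $D$ is capacitarily uniform. In particular, all results of Section 4 apply.

\begin{lemma}\label{L:near}
There is $a_0\in(0,1]$ such that $p_D(t,x,y)\ge cS(t,x)S(t,y)\rho_t^{-d}$ whenever $|x-y|\le a_0\rho_t$.
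\end{lemma}

\pf Let $\eta'$ correspond to $\eta=\eta_0$ in Definition \ref{d:main}(2). Let $\eps:=\eps_0\wedge(\eta'/C_1)$ and take $\lambda$ from Lemma \ref{L:fat}(1). Let $s>0$ and $|x-y|\le\rho_s$. By Lemmas \ref{L:fat}(1) and \ref{L:exit}, there are a constant $K$ and times $s_x,s_y\in[s,2s]$ such that the set $A:=D(\eps,\lambda s)\cap B(x,K\rho_s)$ satisfies
$$\P_x(Y^D_{s_x}\in A)\ge cS(s,x),\qquad\P_y(Y^D_{s_y}\in A)\ge cS(s,y).$$
Let $z,w\in A$ and $r:=\rho_{\eps\lambda s}$. By \eqref{e:own}, the balls $B(z,r)$ and $B(w,r)$ are $\eta'$-clear and contain $z,w$ in their cores. Since $|z-w|\le Cr$, they are joined by an $(\eta_0,N)$-chain with a fixed $N$. By Proposition \ref{P:chain}, $p_D(u,z,w)\ge c\rho_s^{-d}$ for $Ls\le u\le(L+2)s$.

Take $s=t/(L+4)$ and $u=t-s_x-s_y$. The semigroup property gives the lemma with $a_0=(L+4)^{-1/\alpha}$. \qed

\begin{lemma}\label{L:oj}
For every $a\in(0,1]$ there is $c>0$ such that for all $t>0$ and $x,y\in D$,
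$$p_D(t,x,y)\ge cS(t,x)S(t,y)\,t\,j(|x-y|+a\rho_t).$$
\end{lemma}

\pf Since $j(r)\le Cr^{-d}/\phi(r)$, Lemma \ref{L:near} covers the case $|x-y|\le a_0\rho_t$. Otherwise put $b:=(a\wedge a_0)\rho_{t/3}/4$. By Lemma \ref{L:near}, \eqref{e:E} and \eqref{e:gam},
$$\P_x(Y^D_{t/3}\in E(x,b))\ge cS(t,x),$$
and $p_D(u,w,y)\ge cS(t,y)\rho_t^{-d}$ for $w\in E(y,b)$ and $t/3\le u\le2t/3$.

Let $z\in E(x,b)$ and $U:=D\cap B(z,b)$. Since $S(t,z)\ge c$, \eqref{e:jump} with $u$ a small multiple of $t$ gives
$$\P_z(\tau_U\le t/3,\ Y_{\tau_U}\in E(y,b))\ge ct\rho_t^d\,j(|x-y|+a\rho_t).$$
Apply \eqref{e:hunt} to $p_D(2t/3,z,y)$ and integrate against $p_D(t/3,x,z)\,dz$. \qed

To chain these estimates we need short sequences of points of $D$. A clear ball may contain large holes, and we must go around them at a bounded cost in length.

\begin{lemma}\label{L:qc}
There are $C_2\ge1$ and, in case {\rm (J)}, $b\in(0,R_*)$ with the following property. If $x,y\in D$, $|x-y|\le r$ and $n\ge1$, then there are points $x=z_0,z_1,\dots,z_n=y$ of $D$ with $|z_i-z_{i+1}|\le\ell$, where
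$$\ell=\begin{cases}C_2r/n&\text{in case {\rm (D)}, and in case {\rm (J)} if }n\le r,\\ b&\text{in case {\rm (J)} if }r\ge1\text{ and }n\ge C_2r.\end{cases}$$
\end{lemma}

\pf Let $q:=1/8$ in case (J) and $q:=r/n$ in case (D). We shall join $x$ to $y$ in $D$ by at most $C(1+|x-y|/q)$ steps, of length at most $b$ in case (J) and at most $5q$ in case (D). The lemma then follows by grouping steps or repeating points. We may assume that $|x-y|>q$. No constant below depends on $r$ or $n$. Call a segment \emph{admissible} if its endpoints are in $D$ and all its points have distance at most $q$ from $D$.

\emph{Step 1.} Let $B(z,R)$ be $\eta$-clear and linked to $B(z',R')$ by a link of type (i). Let $Z,Z'$ be independent and uniformly distributed on $B(z,R/8)$ and $B(z',R'/8)$. We claim that $[Z,Z']$ is admissible with probability at least $1-C\eta$.

The segment lies in $B(z,R/2)$. Choose $u\in C_c^\infty$ with $u\ge1$ on $B(z,R)\setminus D$ and $\phi(R)\ce^0(u,u)+\|u\|_2^2\le2\eta R^d$. Then $|B(z,R)\setminus D|\le2\eta R^d$, so $Z,Z'\in D$ with probability at least $1-C\eta$. This proves the claim if $R\le2q$.

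Let $R>2q$, and let $v$ be the convolution of $u$ with a standard mollifier supported in $B(0,q)$. By Plancherel's theorem, $\|\nabla v\|_2^2\le C\ce^0(u,u)$; in case (J) this uses $q=1/8$. We have $v\ge1$ at each point of $B(z,R/2)$ whose distance from $D$ exceeds $q$. If the segment contains such a point, then
$$1\le|v(Z)|+R\int_0^1|\nabla v(Z+s(Z'-Z))|\,ds.$$
For each $s$, the point $Z+s(Z'-Z)$ has a density bounded by $CR^{-d}$. Since $R^2\le\phi(R)$, the second moment of the right side is at most $CR^{-d}(\|v\|_2^2+R^2\|\nabla v\|_2^2)\le C\eta$. The claim follows. Fix $\eta$ so that the probability in the claim is at least $15/16$ and so that $D$ fills at least $31/32$ of $B(z,R/8)$.

\emph{Step 2.} Let $\eta'$ correspond to $\eta$ in Definition \ref{d:main}(2), and let $k_0$ be the least integer with $2^{k_0}q\ge|x-y|$. For $0\le k\le k_0$, Lemma \ref{L:fat}(2) gives $\eta'$-clear balls of radius at least $c2^kq$ in $B(x,2^kq)$ and in $B(y,2^kq)$. Join the successive balls near $x$, the successive balls near $y$, and the two with $k=k_0$, by $(\eta,N)$-chains with a fixed $N$. We obtain linked $\eta$-clear balls $B_0,\dots,B_m$ with radii $r_i$ such that
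$$B_0\subset B(x,q),\qquad B_m\subset B(y,q),\qquad r_i\ge cq,\qquad\sum r_i\le C|x-y|.$$

\emph{Step 3.} Let $\hat B_i$ be the ball concentric with $B_i$ of radius $r_i/8$. Call a pair $(w,w')\in\hat B_i\times\hat B_{i+1}$ good if $w,w'\in D$ and, when the link is of type (i), $[w,w']$ is admissible. By Step 1, the good pairs have relative measure at least $15/16$. Call $w\in\hat B_i$, $i<m$, good if it forms a good pair with at least half of $\hat B_{i+1}$. The good points have relative measure at least $7/8$. So, choosing good points one after another, we find $w_i\in\hat B_i$ such that all pairs $(w_i,w_{i+1})$ are good.

For a link of type (ii),
$$|w_i-w_{i+1}|\le\ell(B_i,B_{i+1})-(r_i\wedge r_{i+1})\le(1-1/N)(N\wedge R_*).$$
For a link of type (i), cut $[w_i,w_{i+1}]$ into at most $Cr_i/q$ pieces of length at most $q$. Replace each interior division point by a point of $D$ within distance $2q$. The resulting steps have length at most $5q$. Adding $x$ and $y$ gives the required sequence, with $b:=\frac58\vee\big((1-1/N)(N\wedge R_*)\big)$. \qed

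\pfof{Theorem \ref{T:main}, sufficiency}
The upper bound was proved in Section 4. Put
$$\Phi(t,r):=\inf\Big\{\frac{p_D(t,x,y)}{S(t,x)S(t,y)}:\ x,y\in D,\ |x-y|\le r\Big\}.$$
We must show that $\Phi(t,r)\ge cH(t,Cr)$. For $r\le a_0\rho_t$ this is Lemma \ref{L:near}. Both functions are non-increasing in $r$, so we may enlarge $r$ by a bounded factor. Thus we assume that $r\ge\rho_t$ and $r\notin(1/2,2)$. By \eqref{e:I} it suffices to prove that
\begin{equation}\label{e:goal}
\Phi(t,r)\ge cH_0(t,r)e^{-CI(t,r)}.
\end{equation}

Let $n,\ell,z_i$ be as in Lemma \ref{L:qc}, let $s:=t/n$, and fix $a\in(0,1]$. In the semigroup identity restrict the $i$-th intermediate point to $E(z_i,a\rho_s)$. By \eqref{e:E} and \eqref{e:gam}, we get
\begin{equation}\label{e:it}
\Phi(t,r)\ge\rho_s^{-d}\big(c\rho_s^d\,\Phi(s,\ell+2a\rho_s)\big)^n,
\end{equation}
where $c$ depends on $a$. Put $A:=8C_2^2/a_0^2$.

\emph{The Gaussian bound.} Suppose that we are in case (D), or in case (J) with $2\le r\le t/A$. Let $n:=\lceil Ar^2/(2t)\rceil\le Ar^2/t$. In case (J) we have $n\le r\le t$. So in both cases $\rho_s=\sqrt s$ and $\ell=C_2r/n\le a_0\rho_s/2$. By \eqref{e:it} with $a=a_0/4$ and Lemma \ref{L:near},
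\begin{equation}\label{e:gauss}
\Phi(t,r)\ge t^{-d/2}e^{-Cr^2/t}.
\end{equation}
This finishes case (D). From now on we are in case (J).

\emph{One jump.} Lemma \ref{L:oj} gives $\Phi(t,r)\ge ctj(2r)$. This proves \eqref{e:goal} if $r\le1/2$. If $r\ge2$ and $\beta<\infty$, it gives $\Phi(t,r)\ge cH_0(t,r)e^{-Cr^\beta}$. So we may assume that
\begin{equation}\label{e:left}
r\ge2\qquad\text{and}\qquad I(t,r)<r^\beta/A.
\end{equation}
If also $r\le t/A$, then $I(t,r)=r^2/t$ and \eqref{e:gauss} applies.

\emph{Many jumps.} Assume \eqref{e:left} and $r>t/A$. Let $\Lambda:=1+\log^+(r/t)$. Then $e^{-\Lambda}\le t/r\le A/\Lambda$, and hence
$$I(t,r)\ge r\Lambda^{(1-1/\beta)_+}/A.$$
By \eqref{e:left}, $\beta>1$ and $\Lambda<r^\beta$.

If $\beta<\infty$, take $n:=\lfloor r\Lambda^{-1/\beta}\rfloor\in[1,r]$ and $a=1$; then $\ell\le2C_2\Lambda^{1/\beta}$. If $\beta=\infty$, take $n:=\lceil C_2r\rceil$, so that $\ell=b<1$, and fix $a$ with $b+3a\rho_{2A}\le1$. In both cases $ce^{-\Lambda}\le s\le2A$, and Lemma \ref{L:oj} gives
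$$\rho_s^d\,\Phi(s,\ell+2a\rho_s)\ge c\rho_s^d\,s\,j(\ell+3a\rho_s)\ge e^{-C\Lambda}.$$
By \eqref{e:it}, $\Phi(t,r)\ge ce^{-Cn\Lambda}\ge ce^{-CI(t,r)}$. Since $H_0(t,r)\le1$, this proves \eqref{e:goal}. \qed

\section{Necessity of the geometric conditions}

A path may survive although it visits balls which are not clear. The next lemma shows that, at a suitable scale, a positive measure of surviving paths avoids them. The scale is selected by Lemma \ref{L:hardy}. Here $D$ is again arbitrary.

\begin{lemma}\label{L:path}
For every $\eta>0$ and $K\ge1$ there is $N$ with the following property. Let $t>0$ and $x\in\R^d$, and let $A_1,A_2\subset B(x,K\rho_t)\cap D(1/2,t/K)$ be Borel sets with
$$\int_{A_1}\!\int_{A_2}p_D(t,z,w)\,dw\,dz\ge\rho_t^d/K.$$
Then there are $z\in A_1$, $w\in A_2$ and $r\in[\rho_t/N,\rho_t/K]$ such that $B(z,r)$ and $B(w,r)$ are joined by an $(\eta,N)$-chain.
\end{lemma}

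\pf Constants may depend on $\eta$ and $K$. Write $\rho:=\rho_t$ and $u:=t/K$. Let $U:=D\cap B(x,K_1\rho)$ and $f(z):=\P_z(\tau_U>u)$. By Lemma \ref{L:H}(4), we can fix $K_1$ so large that $f\ge1/4$ on $A_1\cup A_2$ and $\int_{A_1}\int_{A_2}p_U(t,z,w)\,dw\,dz\ge\rho^d/(2K)$.

We have $f=P^U_u{\bf 1}_U\in\cf_U\subset\cf_D$, and $\ce(f,f)\le|U|/u$ by the spectral theorem. So Lemma \ref{L:hardy} gives
\begin{equation}\label{e:hf}
t\int_0^\infty\!\!\int\theta(z,r)^2f(z)^2\,dz\,\frac{dr}{r\phi(r)}\le C\rho^d.
\end{equation}
Consider the measure $\Q:=\int\P_z\,dz$ and the event
$$\Gamma:=\{Y_u\in A_1,\ Y_{u+t}\in A_2,\ \tau_U>t+2u\}.$$
By symmetry,
$$\Q(\Gamma)=\int_{A_1}\!\int_{A_2}f(z)p_U(t,z,w)f(w)\,dw\,dz\ge\rho^d/(32K).$$
For an integer $n$ to be chosen, let $s:=t/n$ and $Z_i:=Y_{u+is}$, $0\le i\le n$. On $\Gamma$ the path stays in $U$ for at least time $u$ before and after each of these sampling times. Hence, under $\Q(\,\cdot\cap\Gamma)$, the point $Z_i$ has density at most $f^2$, and the pair $(Z_i,Z_{i+1})$ has density at most $f(z)p(s,z,w)f(w)$. Let $F_r:=\{z:\theta(z,r)>\eta\}$.

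\emph{Case 1: case} (D), \emph{or} $t\ge T_1$, \emph{where $T_1$ is chosen below.} Let $r\le\rho$, and in case (J) let $r\ge2$. Take $n:=\lceil t/r^2\rceil$. If the segment $[Z_i,Z_{i+1}]$ meets $F_r$, then
\begin{equation}\label{e:bad}
|Z_i-Z_{i+1}|\ge\dist(Z_i,F_r)\vee\dist(Z_{i+1},F_r).
\end{equation}
By symmetry and $2f(z)f(w)\le f(z)^2+f(w)^2$, the part of $\Gamma$ on which \eqref{e:bad} holds for some $i$ has measure at most
$$n\int f(z)^2\,\P_z\big(M_{r^2}\ge\dist(z,F_r)\big)\,dz.$$
This is zero if $F_r$ is empty. Otherwise, for given $z$, let $k\ge1$ be the least integer with $\dist(z,F_r)<2^{k-1}r$. Then $\theta(z,2^kr)\ge2^{-kd}\eta$ by \eqref{e:mono}. By Lemma \ref{L:H}(4), the probability in the integral is at most $C2^{-k(2d+3)}\le C8^{-k}\theta(z,2^kr)^2$. Since $\phi(2^kr)=4^kr^2$, the measure in question is at most
$$b(r):=Ct\sum_{k\ge1}\frac{2^{-k}}{\phi(2^kr)}\int\theta(z,2^kr)^2f(z)^2\,dz.$$

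By \eqref{e:hf}, $\int_0^\infty b(r)\,dr/r\le C\rho^d$. So there is $N_1=N_1(\eta,K)$ such that $b(r)<\Q(\Gamma)$ for some $r\in[\rho/N_1,\rho/K]$. Put $T_1:=4N_1^2$; this ensures $r\ge2$ in case (J). For this $r$ there is a polygonal line from $A_1$ to $A_2$ which avoids $F_r$. It has at most $N_1^2+1$ sides, each of length at most $2K_1\rho$. Balls of radius $r$ centered along it, with spacing at most $r/4$, form the required chain.

\emph{Case 2: case} (J) \emph{and} $t<T_1$. If $\beta<\infty$, put $n:=1$, $q:=1$ and $\Gamma':=\Gamma$.

Let $\beta=\infty$ and $0<q\le1/8$. If $|Y_s-Y_0|>1-q$, then one of two things happens by time $s$. Either $Y$ makes a jump longer than $1-3q$, or it leaves $B(Y_0,q)$ and afterwards moves a further distance $q$. By \eqref{e:levy} and Lemma \ref{L:H}(4),
$$n\sup_z\P_z(|Y_s-z|>1-q)\le CqT_1+\frac{CT_1^2}{n\phi(q)^2}.$$
Since $\int f\le C\rho^d$, we can fix first $q$ and then $n$, depending only on $\eta$ and $K$, so that the event
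$$\Gamma':=\Gamma\cap\{|Z_i-Z_{i+1}|\le1-q\text{ for all }i\}$$
has measure at least $\rho^d/(64K)$.

For any $\beta$, the part of $\Gamma'$ on which some $Z_i$ lies in $F_r$ has measure at most $(n+1)\int_{F_r}f^2$. By \eqref{e:hf}, the integral of this quantity with respect to $dr/r$ over $(0,\rho)$ is at most $C\rho^d$. Let $K_2:=K\vee(2\rho_{T_1}/q)$. If $N_2=N_2(\eta,K)$ is large, we find $r\in[\rho/N_2,\rho/K_2]$ and a path in $\Gamma'$ for which all balls $B(Z_i,r)$ are $\eta$-clear. We have $2r\le q$ and $|Z_i-Z_{i+1}|\le2K_1\rho\le2K_1\rho_{T_1}$. So for large $N$ these balls form a chain with links of type (ii). \qed

\pfof{Theorem \ref{T:up}, (2)$\Rightarrow$(1), and of Theorem \ref{T:main}, necessity}
Fix $\eta>0$ and let $\eps:=\frac12\wedge(\eta/C_1)$. For $B=B(x,r)$ put
$$s_B:=\eps\phi(r)/C_1,\qquad A(B):=B(x,r/2)\cap D(\eps,s_B).$$
By Lemma \ref{L:cap}(2) and \eqref{e:mono}, there is $\eta'\le\eta$ such that every $\eta'$-clear ball $B$ has two properties. First, $|A(B)|\ge cr^d$. Second, all balls in $B$ of radius at least $\rho_{\eps s_B}$ are $\eta$-clear. Smaller balls centered in $A(B)$ are $\eta$-clear by Lemma \ref{L:cap}(1). Passing through $B(z,r/2)$, we obtain the following fact.
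\begin{description}
\item{$(*)$} If $B$ is $\eta'$-clear, $z\in A(B)$ and $ar\le r'\le r/2$, then $B$ is joined to $B(z,r')$ by an $(\eta,N)$-chain, where $N$ depends only on $a>0$.
\end{description}

Assume \eqref{e:dbl}, and let $B=B(x,r)$ be $\eta'$-clear. Let $\eps':=\frac12\wedge(\eta'/C_1)$, take $\lambda$ from Lemma \ref{L:fat}(1) for $\eps'$, and put $t_0:=\phi(2r)/(\eps'\lambda)$. Let $\nu$ be Lebesgue measure on $A_1:=A(B)$. By \eqref{e:gam}, $\P_\nu(\tau_D>t_0)\ge cr^d$. By Lemmas \ref{L:fat}(1) and \ref{L:H}(4), there is $t\in[t_0,2t_0]$ such that
$$\P_\nu(Y^D_t\in A_2)\ge cr^d,\qquad\text{where }A_2:=D(\eps',\lambda t_0)\cap B(x,Cr).$$
So Lemma \ref{L:path} applies with a fixed $K$, which we take so large that $\rho_t/K\le r/2$. It joins $B(z,r')$ to $B(w,r')$, where $z\in A_1$, $w\in A_2$ and $cr\le r'\le r/2$. By Lemma \ref{L:cap}(1), all balls centered at $w$ of radius at most $2r$ are $\eta'$-clear. Together with $(*)$, this joins $B$ to $B(w,2r)$ by an $(\eta,N)$-chain with a fixed $N$. Thus $D$ is capacitarily John.

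Now assume \eqref{e:main}. By Theorem \ref{T:up}, $D$ is capacitarily John and \eqref{e:gam} holds. Let $B,B'$ be $\eta'$-clear balls of radii $r,s$ with $\ell(B,B')\le K(r\wedge s)$, and let $t:=\phi(r)$. By \eqref{e:gam}, $S(t,\cdot)\ge c$ on $A(B)\cup A(B')$, where $c$ now depends on $K$. The lower bound in \eqref{e:main} gives $p_D(t,\cdot,\cdot)\ge cr^{-d}$ on $A(B)\times A(B')$. Apply Lemma \ref{L:path} to these two sets, with a sufficiently large constant in place of $K$, and use $(*)$ at both ends. This joins $B$ to $B'$ by an $(\eta,N)$-chain with $N=N(\eta,K)$. \qed

\section{Survival probability and Green function estimates}

In this section $D$ is capacitarily uniform. For a Borel function $f:D\to[0,\infty)$ put $W_f(t,x):=f(x)/S(t,x)$.

\begin{lemma}\label{L:W}
\begin{description}
\item{\rm (1)} Let $t>0$, with $t\ge1$ in case {\rm (J)}. If $P^D_sf\le f$ for all $s>0$ and $f\le2P_t^Df$, then
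$$W_f(t,y)\le C(1+|x-y|/\rho_t)^{d+4\gamma}\,W_f(t,x),\qquad x,y\in D.$$
\item{\rm (2)} If $P^D_sf=f$ for all $s>0$, then $W_f(t,y)\le CW_f(t,x)$ for all $t>0$ and $x,y\in D$ with $|x-y|\le\rho_t$.
\end{description}
The constant $C$ does not depend on $f$.
\end{lemma}

\pf (1) For $K\ge1$, apply the lower bound in \eqref{e:main} and \eqref{e:gam} to the inequality $f(x)\ge P^D_{K^2t}f(x)$. This gives
$$\rho_t^{-d}\int_{B(x,K\rho_t)}S(t,z)f(z)\,dz\le CK^{d+4\gamma}W_f(t,x).$$
Let $C_*$ be the constant in \eqref{e:main}. By the upper bound,
\begin{equation}\label{e:W}
W_f(t,y)\le2C_*\int H(t,|y-z|/C_*)S(t,z)f(z)\,dz.
\end{equation}
Split the integral into dyadic annuli around $y$ and use Lemma \ref{L:H}(2).

(2) Only case (J) with $t<1$ remains. We use \eqref{e:W} again, and note that $H_0(t,r)\asymp t(\rho_t+r)^{-d-\alpha}$. If $|z-x|\le1/C_*$, then $H(t,|y-z|/C_*)\le CH(t,C_*|x-z|)$. By the lower bound in \eqref{e:main}, these $z$ contribute at most $CW_f(t,x)$.

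For the other $z$ we have $H(t,|y-z|/C_*)\le Ct(1+|z-x|)^{-m}$, with $m$ as large as we wish. Also $f(z)\le C(1+|z-x|)^{d+4\gamma}W_f(1,x)$ by (1). So these $z$ contribute at most $CtW_f(1,x)$, which is at most $CW_f(t,x)$ by \eqref{e:del}. \qed

\pfof{Theorem \ref{T:h}}
Fix $x_0\in D$. Let $f_T$ be the multiple of $\int_T^{2T}S(s,\cdot)\,ds$ with $f_T(x_0)=1$. Since $P^D_tS(s,\cdot)=S(s+t,\cdot)$, \eqref{e:dbl} gives
\begin{equation}\label{e:fT}
0\le f_T-P_t^Df_T\le C(t/T)f_T.
\end{equation}
For large $T$, Lemma \ref{L:W}(1) shows that $f_T(y)(1+|y-x_0|)^{-d-4\gamma}$ is uniformly bounded. Pass to a sequence $T\to\infty$ along which these functions converge weakly-$*$ in $L^\infty$. By Lemma \ref{L:H}(2), $P_1^Df_T$ converges pointwise to a function $h$. By \eqref{e:fT}, $f_T\to h$ pointwise. Dominated convergence gives $P_t^Dh=h$, and $h(x_0)=1$.

By Lemma \ref{L:W}(2), a non-negative invariant function is either identically zero or positive. In particular $h>0$. For any such function $f$, the same lemma gives $\sup(f/h)\le C\inf(f/h)$. Applying this to $f-h\inf(f/h)$ proves uniqueness.

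For $y\in D\cap B(x,\rho_t)$ we have $h(y)\le W_h(t,y)\le CW_h(t,x)$. For $y\in E(x,\rho_t)$ we have $W_h(t,x)\le CW_h(t,y)\le Ch(y)$. This is the first estimate in \eqref{e:h}.

Finally, let $r:=|x-y|$ and $T:=\phi(r)$. By \eqref{e:main}, $p_D(t,x,y)\asymp S(t,x)S(t,y)\rho_t^{-d}$ for $t\ge T$. Changing the variable from $t$ to $\rho_t$, we see that $\int_T^\infty p_D\,dt$ is comparable to the integral in \eqref{e:h}. For $t\le T$, \eqref{e:gam}, \eqref{e:del} and Lemma \ref{L:H}(2) give
$$\frac{p_D(t,x,y)}{S(T,x)S(T,y)}\le C\begin{cases}
r^{-d}&\text{if $t$ is diffusive},\\
(T/t)^{2-2\delta}\,t\,r^{-d-\alpha}&\text{in case (J), if }r\le1,\\
t^{2\delta-1}r^{-d}&\text{in case (J), if }t\le1<r.
\end{cases}$$
Hence $\int_0^Tp_D\,dt\le CS(T,x)S(T,y)Tr^{-d}\le C\int_T^{2T}p_D\,dt$. \qed

\section{Comparison with Brownian motion}

\pfof{Theorem \ref{T:BM}}
By Remark \ref{r:ex}(1), the preceding results apply both to $Y$ and to the Brownian motion. Let $h_0$ be the function of Theorem \ref{T:h} for the latter, extended by zero. It is locally bounded and invariant, so $\operatorname{tr}(\Sigma\nabla^2h_0)=0$ in $D$. By \eqref{e:h} and \eqref{e:gam} for the Brownian motion, there is $\gamma'>0$ such that
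\begin{equation}\label{e:gr}
h_0^*(x,Kr)\le CK^{\gamma'}h_0^*(x,r),\qquad x\in D,\ r>0,\ K\ge1.
\end{equation}
Below, $P^D_t$ is the semigroup of $Y^D$. By \eqref{e:main}, Lemma \ref{L:H}(2) and \eqref{e:gr}, for $t\ge1$,
\begin{equation}\label{e:m}
cS(t,x)h_0^*(x,\sqrt t)\le P^D_th_0(x)\le\int p_D(t,x,z)h_0^*(z,\sqrt t)\,dz\le CS(t,x)h_0^*(x,\sqrt t).
\end{equation}
For the first inequality, integrate over a ball of radius $c\sqrt t$ in $B(x,\sqrt t)$ on which $\delta_D\ge c\sqrt t$. On this ball $S(t,\cdot)$ and $S_0(t,\cdot)$ are bounded below, and so $h_0\ge ch_0^*(x,\sqrt t)$ there.

In view of \eqref{e:m} and \eqref{e:h}, it suffices to prove that $P_t^Dh_0(x)\asymp P_1^Dh_0(x)$ for $t\ge1$.

\emph{Step 1: decay near the boundary.} Let $w\in D$, $r\ge1$, $\delta_D(w)\le2r$ and $s\ge r^2$. By Lemma \ref{L:exit}, there is a fixed $K$ with $\P_w(Y^D_s\in B(w,K\sqrt s))\ge S(s,w)/2$. By \eqref{e:free} and the assumption on $D^c$, we have $S(s,\cdot)\le1-c$ on this ball. So $S(2s,w)\le(1-c/2)S(s,w)$. The same argument applies to $S_0$. Iterating and using \eqref{e:h}, we find $a\in(0,1]$ such that
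\begin{equation}\label{e:dec}
S(R^2,w)\le C(r/R)^a,\qquad h_0^*(w,r)\le C(r/R)^ah_0^*(w,R)\qquad\text{for }R\ge r.
\end{equation}

\emph{Step 2: $h_0$ is almost invariant.} Let $t\ge1$, $R:=\sqrt t$ and $\ell:=R^{3/4}$. We claim that
\begin{equation}\label{e:alm}
|P_t^Dh_0(z)-h_0(z)|\le CR^{-a/4}h_0^*(z,R),\qquad z\in D.
\end{equation}
First let $w\in D$, $\delta_D(w)\le2\ell$ and $0\le s\le t$. If $s\le\ell^2$, then $P^D_sh_0(w)\le Ch_0^*(w,\ell)$ by \eqref{e:gr} and Lemma \ref{L:H}(4). If $s>\ell^2$, then $P^D_sh_0(w)\le C(\ell/\sqrt s)^ah_0^*(w,\sqrt s)$ by \eqref{e:m} and \eqref{e:dec}. In both cases \eqref{e:dec} yields
\begin{equation}\label{e:lay}
P^D_sh_0(w)\le CR^{-a/4}h_0^*(w,R).
\end{equation}
This is trivially true for $w\notin D$. It proves \eqref{e:alm} outside $V:=\{\delta_D>\ell\}$.

Let $z\in V$. Take a smooth probability density $\chi$ which is supported in $B(0,1)$ and is a function of $\Sigma^{-1}v\cdot v$. Put $g:=h_0*\big(\ell^{-d}\chi(\cdot/\ell)\big)$. By the mean value property, $g=h_0$ on $V$. Moreover $|\nabla^kg(w)|\le C\ell^{-k}h_0^*(w,\ell)$ for $k\le3$. The generator of $Y$ is
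$$\mathcal Lg(w)=\frac12\int\big(g(w+v)+g(w-v)-2g(w)\big)J(0,v)\,dv.$$
For $w\in V$, the second order Taylor term contributes $\frac12\operatorname{tr}(\Sigma\nabla^2g(w))=0$. So $|\mathcal Lg(w)|\le C\ell^{-3}h_0^*(w,\ell)$ on $V$, by \eqref{e:gr}. The function $g$ and its derivatives grow polynomially, and $M_t/R$ has bounded moments of all orders. Dynkin's formula therefore gives
$$|\E_zg(Y_{t\wedge\tau_V})-h_0(z)|\le Ct\ell^{-3}h_0^*(z,R)=CR^{-1/4}h_0^*(z,R).$$
On the other hand,
$$P_t^Dh_0(z)-\E_zg(Y_{t\wedge\tau_V})=\E_z\big[P^D_{t-\tau_V}h_0(Y_{\tau_V})-g(Y_{\tau_V});\ \tau_V\le t\big].$$
Here $g(Y_{\tau_V})$ is an average of values of $h_0$ on $\{\delta_D\le2\ell\}$. By \eqref{e:lay}, both terms in the bracket are at most $CR^{-a/4}h_0^*(z,2R+M_t)$. Taking expectations and using \eqref{e:gr}, we obtain \eqref{e:alm}.

\emph{Step 3: summing over scales.} Let $m(t):=P_t^Dh_0(x)$. By \eqref{e:alm} and \eqref{e:m},
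$$|m(2t)-m(t)|\le Ct^{-a/8}m(t),\qquad t\ge1.$$
Fix $t_1\ge1$ with $Ct_1^{-a/8}\le1/2$. The products $\prod_k\big(1\pm C(2^kt_1)^{-a/8}\big)$ converge to positive limits. So $m(2^kt_1)\asymp m(t_1)$, uniformly in $k$ and $x$. By \eqref{e:m}, \eqref{e:gam} and \eqref{e:gr}, $m(t)\asymp m(t')$ whenever $t,t'\ge1$ are comparable. Hence $m(t)\asymp m(1)$ for all $t\ge1$. \qed

\end{document}
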